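\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A Sharp Ceiling on the Interaction Logarithm in a Multiband 2D Electron Gas,\\ with Application to $\delta$-doped Silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity of phosphorus $\delta$-layers in Si has been reported to vary as $(pe^2/\pi h)\ln T$ with $p=3$--4, and the large $p$ was tentatively ascribed to electron-electron interactions.
We determine how much interactions can contribute in a 2D metal with any number of valleys or subbands and arbitrary elastic scattering between them.
For isotropic bands, the one-loop Coulomb contribution to $p$ is at most $1+\frac12\ln K$ at every temperature, where $K$ is the ratio of the arithmetic and harmonic means of the diffusion constants.
This ceiling is sharp.
We extend it to anisotropic valleys and derive a second bound in terms of a gap that the magnetoconductivity measures.
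Within this theory and with the usual Nyquist dephasing, a six-valley Si:P layer falls short of the reported values.
\end{abstract}

\maketitle

Phosphorus $\delta$-layers in Si are among the densest 2D electron systems available.
Zudov {\it et al.}\cite{zudov} found that their conductivity below 20~K follows $\sigma=\sigma_0+(pe^2/\pi h)\ln(T/T_0)$ with $p=3$--4, while the magnetoconductivity has the slope $e^2/\pi h$ expected of a single interference mode.
They suggested that interactions might be responsible for the large $p$.
Later experiments have examined localization,\cite{sullivan,matmon,shamim} as well as interaction effects,\cite{goh,hagmann} in these layers.
In theory $p=p_\varphi+p_{ee}$, where $\tau_\varphi\propto T^{-p_\varphi}$ is the dephasing time and $p_\varphi=1$ for Nyquist noise.\cite{aak}
In a single isotropic band the screened Coulomb interaction gives $p_{ee}=1$, and exchange terms reduce this value.\cite{aal,aa,fin}
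A $\delta$-layer, however, has several inequivalent valleys, four of them anisotropic,\cite{drumm,hwang} and $p_{ee}$ is then no longer universal.
The cases treated so far include one anisotropic band,\cite{bwr,gm} equivalent valleys with intervalley scattering,\cite{fuk,klimov,punnoose} and double quantum wells.\cite{bgt,minkov}
We know of no result that limits $p_{ee}$ for a general band structure, or in the crossovers where $T$ is comparable to the interband rates.

In this paper we establish such a limit.
Our main result is that, for isotropic bands, the screened Coulomb interaction gives
\begin{equation}
p_{ee}(T)\le 1+\tfrac12\ln K,\qquad K=\overline{D}\;\overline{D^{-1}},
\label{main}
\end{equation}
where the bars are averages of the band diffusion constants weighted by the densities of states.
Here $p_{ee}(T)$ is the local slope $d\sigma/d\ln T$ in units of $e^2/\pi h$.
Equation~(\ref{main}) holds for any number of bands, any interband rates and any temperature in the diffusive regime, and it cannot be improved for any $K$.
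We then include anisotropy and Fermi-liquid terms, and relate $p_{ee}$ to the magnetoconductivity.
The theory is of first order in the inverse conductance.
The inequalities are exact properties of that order.

We consider $N$ spin-degenerate bands with densities of states $\nu_i$ and diffusion tensors $\hat D_i$, and set $\hbar=k_B=1$, $\nu=\sum_i\nu_i$.
Each band is metallic, and $T\tau\ll1$, where $\tau$ is the momentum relaxation time.
Impurities transfer electrons from band $i$ to band $j$ at the rate $W_{ij}/\nu_i$, with $W_{ij}=W_{ji}\ge0$.
Bands that mix on the time scale $\tau$ count as one.
Define
\begin{equation}
v_i=\sqrt{\frac{\nu_i}{\nu}},\qquad
w_{ij}=\frac{\delta_{ij}\sum_lW_{il}-W_{ij}}{\sqrt{\nu_i\nu_j}} .
\end{equation}
The matrix $w$ is real, symmetric and non-negative, and $wv=0$.
The diffusion propagator is $G_\omega=(\omega+X)^{-1}$, with $X=w+{\rm diag}({\bf q}\cdot\hat D_i{\bf q})$.
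The polarization operator is $\nu\Pi$, with $\Pi=1-\omega v^TG_\omega v$.
The screening length is much shorter than $\sqrt{D/T}$, so the screened interaction is $1/\nu\Pi$.
Until stated otherwise we keep only this interaction, which is the leading one at high density.

We first obtain the conductivity correction from the multiband form of the replica $\sigma$ model,\cite{fin}
\begin{align}
S={}&\sum_i\frac{\pi\nu_i}{4}\int{\rm Tr}\big[\nabla Q_i\cdot\hat D_i\nabla Q_i-4(\varepsilon+\phi)Q_i\big]\nonumber\\
&+\frac{\pi}{4}\sum_{i<j}W_{ij}\int{\rm Tr}(Q_i-Q_j)^2+\frac{\nu}{2}\int\phi^2 .
\end{align}
Here $Q_i^2=1$, $\varepsilon$ is the matrix of Matsubara frequencies, and $i\phi$ is the fluctuating potential.
A uniform vector potential of frequency $\Omega=2\pi Tj$ enters through $\nabla Q\to\nabla Q-i[\hat A,Q]$.
It has the form $\hat A=A(I_j+I_{-j})$, where $I_j$ shifts the frequency index by $j$.
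The conductivity is read off from the free energy density $\sigma\Omega A^2/e^2$.

Let $U_i/\sqrt{\nu_i}$ be the block of $Q_i$ that connects positive to negative frequencies.
The quadratic action is $(\pi/2)\sum_{\bf q}{\rm Tr}\,U^\dagger{\cal L}U$, where
\begin{align}
{\cal L}U={}&(\omega+X)U-X'[\hat A,U]+\tfrac12X''\big([\hat A,[\hat A,U]]\nonumber\\
&-\hat A_{+-}\hat A_{-+}U-U\hat A_{-+}\hat A_{+-}\big).
\end{align}
Here $[\hat A,U]=\hat A_{++}U-U\hat A_{--}$, and primes denote derivatives with respect to the component of ${\bf q}$ along the field.
The omitted terms are total derivatives or, like $UU$, vanish on averaging over $\phi$.
The harmonic of $\phi$ with $\omega=2\pi Tm>0$ couples to $vE_m$, where $E_m$ has ones in the $m$ entries with frequency difference $\omega$.
Counting entries gives
\begin{gather}
[I_{-j},E_m]=0,\qquad {\rm Tr}\,E_{m+j}^\dagger[I_j,E_m]=0,\nonumber\\
\big\|[I_j,E_m]\big\|^2=2\min(j,m).
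\end{gather}
The last two terms of ${\cal L}$ each have the expectation value $A^2\min(j,m)$ in $E_m$.
Thus the $X''$ terms cancel, and $\Pi$ has no correction linear in $A$.
Second-order perturbation theory in $X'$ gives
\[
\delta\Pi=-2A^2\min(\omega,\Omega)\,v^TG_\omega X'G_{\omega+\Omega}X'G_\omega v .
\]
The free energy changes by $T\sum_{\omega>0}\int_{\bf q}\delta\Pi/\Pi$, with $\int_{\bf q}=\int d^2q/(2\pi)^2$.
We write $\min(\omega,\Omega)=\omega-\max(\omega-\Omega,0)$, shift the summation variable in the second term, and continue to $\Omega\to0$.
The result is
\begin{gather}
\delta\sigma=\frac{e^2T}{\pi}\sum_{\omega>0}\omega\frac{d}{d\omega}\frac{\lambda(\omega)}{\omega},\nonumber\\
\lambda(\omega)=2\pi\omega\int_{\bf q}\frac{v^TG_\omega X'G_\omega X'G_\omega v}{\Pi}.
\label{lam}
\end{gather}
We average over the direction of the field, so that $\delta\sigma$ is half the trace of the tensor.
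For one isotropic band $\lambda=1$, which is the Altshuler-Aronov result.
The standard contour integration\cite{aa} turns the sum into
\[
\delta\sigma=-\frac{e^2}{2\pi^2}\int_0^{1/\tau}\!\frac{d\Omega}{\Omega}\,f'\!\Big(\frac{\Omega}{2T}\Big){\rm Re}\,\lambda(-i\Omega),
\]
with $f(z)=z\coth z$. Therefore
\begin{equation}
p_{ee}(T)=\int_0^\infty dz\,f''(z)\,{\rm Re}\,\lambda(-2iTz).
\label{slope}
\end{equation}
The weight $f''$ is positive, and $\int f''dz=\int zf''dz=1$.
A bound on ${\rm Re}\,\lambda$ at real frequencies is thus a bound on the slope at all temperatures.

Let ${\bf n}={\bf q}/q$, let ${\bf t}$ be the perpendicular unit vector, and put
\[
D={\rm diag}({\bf n}\cdot\hat D_i{\bf n}),\qquad D_t={\rm diag}({\bf t}\cdot\hat D_i{\bf n}).
\]
For each direction define $\overline D=v^TDv$, $D_h=1/v^TD^{-1}v$ and $K=\overline D/D_h$.
With $y=q^2/\omega$, ${\cal G}=\omega G_\omega$ and $\psi={\cal G}v$, Eq.~(\ref{lam}) becomes $\lambda=\langle\lambda_l+\lambda_t\rangle$.
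The brackets denote the average over ${\bf n}$, and
\begin{equation}
\lambda_l=\!\int\! y\,dy\,\frac{\psi^TD{\cal G}D\psi}{\Pi},\quad
\lambda_t=\!\int\! y\,dy\,\frac{\psi^TD_t{\cal G}D_t\psi}{\Pi}.
\label{lt}
\end{equation}
For isotropic bands $\lambda_t=0$.

It is convenient to separate the conserved charge.
Let $P=1-vv^T$, $M=P+w/\omega$ and $H=M+yD$, so that ${\cal G}=(H+vv^T)^{-1}$.
Define a number $k$ and a vector $u$ by
\begin{equation}
Hu=kv,\qquad v^Tu=1 .
\end{equation}
Then $\psi=u/(1+k)$ and $\Pi=k/(1+k)$.
Since $H$ is symmetric and $v$ is real,
\begin{equation}
k=u^THu=u^\dagger Hu,\qquad dk/dy=u^TDu .
\label{k}
\end{equation}
The use of these two quadratic forms, and of the means $\overline D$ and $D_h$, is borrowed from the theory of composites.\cite{milton}

Take $\omega=-i\Omega$ and any $y\ne0$ in the closed first quadrant.
For every nonzero vector $\xi$, the number $\xi^\dagger H\xi$ is nonzero and lies in that quadrant.
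Hence $H$ is invertible, and $k$ is finite, nonzero and in the same quadrant.
The integrands in Eq.~(\ref{lt}) are analytic there, bounded at the origin, and $O(y^{-2})$ at infinity.
We may therefore integrate along any ray with $0\le\arg y\le\pi/2$.

Let $H_P$ be the restriction of $H$ to the range of $P$, and let $c=PDv$.
Eliminating the components of $u$ orthogonal to $v$ gives
\begin{equation}
k=y\overline D-y^2c^TH_P^{-1}c .
\label{schur}
\end{equation}
So $k/y\to\overline D$ as $y\to0$, while $k/y\to D_h$ as $y\to\infty$.
For $\kappa=d\ln k/d\ln y$ this gives the sum rule
\begin{equation}
\int(1-\kappa)\,\frac{dy}{y}=\ln K .
\label{sum}
\end{equation}
The numerator of $\lambda_l$ equals $-\frac12d^2\Pi/dy^2$.
The function $s=d\ln\Pi/d\ln y=\kappa/(1+k)$ runs from 1 to 0, and
\[
y^2\,\frac{d^2\Pi/dy^2}{\Pi}=s^2-s+\frac{ds}{d\ln y}.
\]
Hence $\lambda_l=\frac12+\frac12\int s(1-s)\,dy/y$.
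Now $s(1-s)=[\kappa k+\kappa(1-\kappa)]/(1+k)^2$, and the first term integrates to $\int dk/(1+k)^2=1$.
We arrive at the identity
\begin{equation}
\lambda_l=1+\frac12\int\frac{\kappa(1-\kappa)}{(1+k)^2}\,\frac{dy}{y}.
\label{ident}
\end{equation}

To prove Eq.~(\ref{main}) we compare the integrands of Eqs.~(\ref{sum}) and (\ref{ident}) on the ray $\arg y=\pi/4$.
By Eq.~(\ref{k}), $k=e^{i\pi/4}\epsilon_1+\epsilon_2+i\epsilon_3$, where
\[
\epsilon_1=|y|u^\dagger Du,\quad \epsilon_2=u^\dagger Pu,\quad \epsilon_3=u^\dagger wu/\Omega
\]
are non-negative.
Also $\kappa k=yu^TDu$ and $(1-\kappa)k=u^TMu$.
Any real non-negative symmetric matrix $Z$ satisfies $|u^TZu|\le u^\dagger Zu$, so
\[
|\kappa k|\le\epsilon_1,\qquad |(1-\kappa)k|\le\epsilon_2+\epsilon_3 .
\]
Projecting $k$ on the direction $e^{i\pi/4}$ gives $|k|\ge\epsilon_1+(\epsilon_2+\epsilon_3)/\sqrt2$.
It follows that
\[
{\rm Re}(1-\kappa)\ge1-|\kappa|\ge|1-\kappa|/\sqrt2 ,
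\]
so $1-\kappa$ lies in the sector $|\arg|\le\pi/4$.
Projecting $k$ on the real axis gives ${\rm Re}\,k\ge|\kappa k|/\sqrt2$.
Consequently both numbers $\zeta=(1\pm i)\kappa$ satisfy
\begin{equation}
{\rm Re}\,\zeta\le1,\qquad |\zeta k|\le2\,{\rm Re}\,k .
\label{set}
\end{equation}
These two conditions are preserved when $\zeta$ is divided by $1+k$.
Indeed, $|1+k|\ge1$, and
\[
{\rm Re}\,\frac{\zeta}{1+k}=\frac{{\rm Re}\,\zeta+{\rm Re}(\zeta k^*)}{|1+k|^2}\le\frac{1+2\,{\rm Re}\,k}{1+2\,{\rm Re}\,k+|k|^2}\le1 .
\]
Dividing twice, we find that $1-\kappa/(1+k)^2$ also lies in the sector $|\arg|\le\pi/4$.
The product of two numbers in this sector has a non-negative real part, so
\[
{\rm Re}\,\frac{\kappa(1-\kappa)}{(1+k)^2}\le{\rm Re}(1-\kappa).
\]
Since $dy/y$ is real along the ray, Eqs.~(\ref{sum}) and (\ref{ident}) give ${\rm Re}\,\lambda_l\le1+\frac12\ln K$.
With Eq.~(\ref{slope}), this proves Eq.~(\ref{main}).

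For the transverse term we use the ray $y>0$.
On it, Eq.~(\ref{k}), the Cauchy-Schwarz inequality and Eq.~(\ref{schur}) give
\begin{equation}
yD_h\le yu^\dagger Du\le{\rm Re}\,k\le y\overline D .
\label{rek}
\end{equation}
The Hermitian part of ${\cal G}^{-1}$ is $1+yD$, so $(1+yD)^{1/2}{\cal G}(1+yD)^{1/2}$ has norm at most one.
Therefore $|\psi^TD_t{\cal G}D_t\psi|\le\mu(y)\,\psi^\dagger D\psi$, with
\[
\mu(y)=\max_i\frac{D_{t,i}^2}{D_i(1+yD_i)} .
\]
By Eq.~(\ref{rek}), $y\psi^\dagger D\psi/|\Pi|\le1/(1+yD_h)$.
The ceiling for anisotropic bands is thus
\begin{equation}
p_{ee}(T)\le\Big\langle1+\tfrac12\ln K+\int_0^\infty\frac{\mu(y)\,dy}{1+yD_h}\Big\rangle .
\label{aniso}
\end{equation}
For a single anisotropic band this is an equality, and it reproduces the known result.\cite{bwr,gm}
We do not claim that the last term is optimal for several bands.

Next we show that Eq.~(\ref{main}) is sharp, and refine it for finite $N$.
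For $\omega>0$ all the matrices are real.
Cramer's rule gives $k=\det H/\det H_P$, and eigenvalue interlacing gives
\begin{equation}
k=\overline Dy\prod_{j=1}^{N-1}\frac{1+y/b_j}{1+y/a_j},\quad 0<a_1\le b_1\le a_2\le\dots
\label{prod}
\end{equation}
The numbers $L_j=\ln(b_j/a_j)$ add up to $\ln K$.
Moreover $\kappa>0$ and $1-\kappa=\sum_jd_j$, where $d_j=y/(y+a_j)-y/(y+b_j)\ge0$.
Hence $0\le\kappa(1-\kappa)\le\sum_jd_j(1-d_j)$.
An elementary integral gives
\[
\frac12\int d_j(1-d_j)\frac{dy}{y}=\Phi(L_j),\quad \Phi(L)=1-\frac{L}{e^L-1}.
\]
The function $\Phi$ is concave, so Eq.~(\ref{ident}) yields, for $N\ge2$ and $\omega>0$,
\begin{equation}
1\le\lambda_l(\omega)\le1+(N-1)\,\Phi\Big(\frac{\ln K}{N-1}\Big).
\label{finite}
\end{equation}
Conversely, for $K>1$ take $a_j=\eta^{N-j}/\overline D$ and $b_j=K^{1/(N-1)}a_j$ in Eq.~(\ref{prod}), with $\eta$ small.
By interlacing, $1/(1+k)$ has $N$ simple poles on the negative axis with positive residues.
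It can therefore be written as $\sum_ix_i/(1+yD_i)$ with $x_i>0$ and $\sum_ix_i=1$.
This is the response of $N$ isotropic bands with $\nu_i=x_i\nu$ and $w=0$.
As $\eta\to0$, the functions $d_j$ cease to overlap and concentrate where $k\ll1$, so the upper limit in Eq.~(\ref{finite}) is approached.
For $w=0$, $\lambda$ does not depend on $\omega$, and $p_{ee}=\lambda$ at all $T$.
The upper limit tends to $1+\frac12\ln K$ as $N\to\infty$, which proves sharpness.

Fermi-liquid terms can be included through a Landau matrix $F$ in band space, one for the singlet channel and one for each of the three triplet channels.
Stability requires $1+F>0$.
In the derivation of Eq.~(\ref{lam}), $vv^T/\Pi$ is then replaced by $F[1+(1-{\cal G})F]^{-1}$.
With $\gamma=F/(1+F)$ and $R=({\cal G}^{-1}-\gamma)^{-1}$, each channel contributes
\begin{equation}
\lambda=\Big\langle\int y\,dy\,{\rm Tr}\big[(R-{\cal G})(D{\cal G}D+D_t{\cal G}D_t)\big]\Big\rangle .
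\end{equation}
In the singlet channel the long-range force fixes $\gamma v=v$, and the short-range part of $F$ acts in the range of $P$.
For $\omega>0$ the second factor under the trace is positive, and $R$ is an increasing matrix function of $F$.
Exchange terms, for which $F\le0$, can therefore only lower $\lambda(\omega)$.

To bound the effect of positive Landau parameters for isotropic bands, replace $F$ by its positive part and switch that part on gradually.
Then ${\cal G}\le R$, and
\begin{align*}
d\lambda&\le\int y\,dy\,{\rm Tr}(d\gamma\,RDRDR)=\tfrac12{\rm Tr}(d\gamma\,R)\big|_{y\to0}\\
&\le\tfrac12\,d\ln\det(1+F).
\end{align*}
The second step uses $RDRDR=\frac12d^2R/dy^2$, and the third uses $w\ge0$.
Summing over the positive short-range eigenvalues $F_a$ in all four channels, we obtain
\begin{equation}
\lambda(\omega)\le1+\tfrac12\ln K+\tfrac12\sum_{F_a>0}\ln(1+F_a).
\label{landau}
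\end{equation}
Equations~(\ref{finite}) and (\ref{landau}) are proved only for $\omega>0$.
They bound $p_{ee}$ wherever the relaxation rates are far from $T$, since $\lambda$ is then constant and equal to $p_{ee}$.
Equations~(\ref{main}) and (\ref{aniso}) cover the crossovers as well.

\begin{table}[b]
\caption{Comparison with the samples of Ref.~\onlinecite{zudov}.
The conductance $g$, in units of $e^2/h$, follows from the densities and mobilities reported at 4~K.
The third row is the smallest $K$ for which Eq.~(\ref{main}) allows $p_{ee}=p-1$.
Sample C is too resistive to contain six metallic valleys.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Sample & A & B & C\\
\colrule
$g$ & 13.8 & 15.2 & 1.9\\
Required $p_{ee}=p-1$ & 2.1 & 3.1 & 2.0\\
Required $K$, isotropic bands & 9.0 & 67 & 7.4\\
Six-valley ceiling, Eq.~(\ref{si}) & 1.97 & 2.02 & ---\\
\end{tabular}
\end{ruledtabular}
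\end{table}

The ceiling can be expressed through the measured conductance $g=\sigma h/e^2$.
A metallic band has a conductance $e^2\nu_i(\det\hat D_i)^{1/2}$ of at least $e^2/h$, and $\langle1/D_i\rangle=(\det\hat D_i)^{-1/2}$.
If the total conductivity is isotropic, it follows that
\begin{equation}
\langle K\rangle\le g\sum_i(\nu_i/\nu)^2\le g .
\label{Kg}
\end{equation}
No collection of isotropic metallic bands can therefore give $p_{ee}>1+\frac12\ln g$.
Table~\ref{tab} shows that this is already too small for sample B.

For Si:P we take two isotropic $\Gamma$ valleys of mass $0.19\,m_0$, and two mutually perpendicular pairs of $\Delta$ valleys with masses $0.19\,m_0$ and $0.916\,m_0$.
Then $\sum_i(\nu_i/\nu)^2=0.183$.
For short-range scattering, the principal diffusion constants of a $\Delta$ valley have the ratio $r=4.8$.
Let $D_s({\bf n})$ be the smaller of the two $\Delta$ values of $D_i$.
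We assume that the $\Gamma$ valleys, which are lighter and lie lower, have $D_i\ge D_s$.
Then $D_h\ge D_s$, the maximum in $\mu$ is attained at $D_s$, and the integral in Eq.~(\ref{aniso}) is at most $D_t^2/D_s^2$.
Its angular average is given by
\[
\Big\langle1+\frac{D_t^2}{D_s^2}\Big\rangle=\frac2\pi\Big[\frac{1+r}{\sqrt r}\arctan\sqrt r-\frac{r-1}{r+1}\Big]=1.51 .
\]
Using $\langle\ln K\rangle\le\ln\langle K\rangle$, we find, for any intervalley rates,
\begin{equation}
p_{ee}(T)\le1.51+\tfrac12\ln(0.183\,g).
\label{si}
\end{equation}
Sample B is far above this ceiling.
Sample A exceeds it by about 0.1, which is no more than the corrections we have omitted.
These are higher orders in $1/g$, and the Cooper channel,\cite{aa} of order $1/\ln(E_F/T)$.

The response to a magnetic field provides a stronger test for sample A.
Let $q_1^2$ be the second-lowest eigenvalue of $D^{-1/2}wD^{-1/2}$, whose lowest eigenvalue is zero.
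Let $p_l$ be the part of $p_{ee}$ that comes from $\lambda_l$, which is all of it for isotropic bands.
We show that at every temperature
\begin{equation}
|p_l-1|\le\frac{1+\sqrt2}{2}\Big\langle\Big(1+\frac{\ln K}{4}\Big)\frac{(K-1)\,T}{\overline Dq_1^2}\Big\rangle .
\label{gap}
\end{equation}
On the ray $y>0$, write Eq.~(\ref{ident}) as $\lambda_l-1=\frac12\int\chi\,dk/(1+k)^2$, with $\chi=u^TMu/k^2$.
Put $\xi=u/k-v/(y\overline D)$.
Since $Mv=0$, we have $\chi=\xi^TM\xi$ and $H\xi=\rho$, where $\rho=v-Dv/\overline D$.
The vector $\rho$ satisfies $v^T\rho=0$ and $\rho^TD^{-1}\rho=\delta$, with $\delta=(K-1)/\overline D$.
The first relation implies $v^TD\xi=0$, so $\xi^\dagger w\xi\ge q_1^2\,\xi^\dagger D\xi$.
For $\beta_1=\xi^\dagger P\xi$ and $\beta_2=\xi^\dagger w\xi/\Omega$ we then have
\[
\beta_1^2+\beta_2^2\le|\xi^\dagger H\xi|^2=|\xi^\dagger\rho|^2\le\delta\,\xi^\dagger D\xi\le\frac{\delta\Omega}{q_1^2}\,\beta_2 .
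\]
Maximizing $\beta_1+\beta_2$ over this disk gives
\[
|\chi|\le\beta_1+\beta_2\le(1+\sqrt2)\,\delta\Omega/2q_1^2 .
\]
Furthermore, Eqs.~(\ref{k}) and (\ref{rek}) give $|dk|\le{\rm Re}\,k\,dy/y$, and hence
\[
\int\frac{|dk|}{|1+k|^2}\le\int\frac{dy}{y}\max_{yD_h\le x\le y\overline D}\frac{x}{(1+x)^2}=1+\frac{\ln K}{4}.
\]
The mean of $\Omega$ in Eq.~(\ref{slope}) is $2T$, and Eq.~(\ref{gap}) follows.

The same $q_1$ governs weak localization.
For isotropic bands, each invariant under time reversal, the correction is proportional to $\int_{\bf q}{\rm Tr}[D(\tau_\varphi^{-1}+w+q^2D)^{-1}]$.
Here $\tau_\varphi^{-1}$ is the diagonal matrix of dephasing rates.
Diagonalizing, as is familiar for coupled wells and subbands,\cite{raichev,averkiev} gives a sum of the standard terms,\cite{hln}
\begin{equation}
\delta\sigma(B)=\frac{e^2}{\pi h}\sum_{j=0}^{N-1}\Big[\Psi\Big(\frac12+\frac{B_j}{B}\Big)+\ln\frac{B}{B_j}\Big],
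\label{wl}
\end{equation}
where $\Psi$ is the digamma function and $4eB_j$ are the eigenvalues of $D^{-1/2}(\tau_\varphi^{-1}+w)D^{-1/2}$.
Up to the small dephasing term, $q_1^2=4eB_1$.
Each mode adds to the slope in $\ln B$ a positive amount, which grows with $B/B_j$ and equals $1-\pi^2/12=0.18$ at $B=2B_j$.
A unit slope over a wide range of fields therefore means that $B_1\gg B_0$.
Localization then contributes $p_\varphi$ to $p$, up to terms of order $B_0/B_1$, and Eq.~(\ref{gap}) pins $p_l$ near one at low $T$.

Sample A has a dephasing length of $0.13\,\mu$m at 0.4~K, so $B_0\approx0.01$~T, and a logarithmic magnetoconductivity is reported up to 5~T.\cite{zudov}
No error bar is given for its unit slope.
If we allow 15\%, then $B_1\ge2.5$~T.
The six-valley density of states gives $\overline D=3.9$~cm$^2$/s, so $\overline Dq_1^2\ge45$~K.
For isotropic bands with this total density of states, Eqs.~(\ref{Kg}) and (\ref{gap}) give $p_{ee}\le1.23$ at 0.4~K, against the required 2.1.
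For anisotropic valleys Eq.~(\ref{wl}) provides only an estimate of $q_1$.
In the six-valley model the metallic condition gives $K({\bf n})\le3.3$ in every direction.
Even if $q_1^2$ is lowered by the full factor $r$, Eq.~(\ref{gap}) gives $p_l\le1.16$, and the transverse term adds at most 0.51.

Two simple alternatives remain.
Dephasing may be steeper than $1/\tau_\varphi\propto T$, which would show up in the temperature dependence of $B_0$.
Or the fitted coefficients may be too large.
In this connection, $p=3.0$ and the conductance of sample C at 4~K extrapolate to $\sigma=0$ near 0.5~K, inside the quoted range of temperatures.
A slope taken per decade rather than per unit of $\ln T$ would correspond to $p=1.3$--1.8 in all three samples.
We cannot decide between these possibilities from the reported numbers.

In summary, we have derived the one-loop interaction correction for a 2D metal with arbitrary bands and interband scattering, and have shown that its Coulomb part has a sharp ceiling.
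For isotropic bands the temperature slope never exceeds $1+\frac12\ln K$.
Anisotropy adds an explicit term, and exchange can only lower the coefficient of a logarithmic regime.
A magnetoconductivity of unit slope restricts the interaction term further.
Within this theory, interactions and Nyquist dephasing do not account for $p=3$--4 in $\delta$-doped Si.

\end{document}
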